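\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Complete periodic orbit signals for the quantization of the
closed three-disk billiard in all symmetry subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical quantization by harmonic inversion requires all periodic
orbits up to a given length. The closed three-disk billiard has
infinitely many such orbits, and the existing calculation, which treats
the $A_1$ subspace, limits the number $N$ of successive collisions in a
cusp. We determine analytically what happens when this cut-off is
removed. The orbit lengths accumulate exactly at the multiples of
$\ell=2(\sqrt3-1)$, and the periodic orbit signal is not absolutely
convergent there. We prove that the $A_1$ signal nevertheless converges
for every signal length, whereas the $A_2$ and $E$ signals diverge like
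$N^{1/4}$ at the length $2\ell$. We then construct weighted signals for
all three subspaces which contain every eigenvalue, obey the trace
formula of a billiard without cusps, and involve only finitely many
orbits up to any length.
\end{abstract}

\maketitle

\section{Introduction}
Gutzwiller's trace formula \cite{Gut90} links the spectrum of a chaotic
quantum system to its classical periodic orbits. Since the orbit sum
diverges at real energies, a further step is needed to obtain individual
levels. Cycle expansions \cite{Cvi89} provide it when the symbolic
dynamics is complete. Harmonic inversion \cite{Mai97} needs no such
structure. It fits a sum of exponentials to a signal built from the
orbits up to some length, and presupposes only that this signal exists.

The billiard between three touching disks is a severe test of these
methods. Tanner et al.\ \cite{Tan91} obtained its lowest levels from a
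cycle expansion and a functional equation. The best periodic orbit result
known to us is that of Weibert, Main, and Wunner \cite{Wei02}, who
resolved 29 levels of the $A_1$ subspace by harmonic inversion. They
found evidence for exactly two infinite ``channels'' of orbits running
into the cusps, and truncated all channels by hand. The reasons given were
an exponential growth of the stability eigenvalues along a channel and
the alternating signs of the amplitudes. It remained open whether the
truncated signal has a limit, and whether the subspaces $A_2$ and $E$ can
be treated in the same way.

The classical motion in a cusp has been studied in connection with the
decay of correlations \cite{Mac83,Che07,Bal11,Zha16}. From that work we
take the idea of using the adiabatic invariant. Chernov and Markarian
\cite{Che07} also found the scales which govern a series of $n$
collisions: an entrance angle $n^{-2/3}$, an expansion factor $n^{5/3}$,
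and a subsequent series of between $n^{1/2}$ and $n^2$ collisions.
Such order-of-magnitude estimates do not decide the convergence of a
signed sum with pruning. Accumulating orbit lengths have been
discussed for the cardioid \cite{Bac97}, the stadium \cite{Tan97}, and the
circle \cite{Col11}, where the geometry is different.

In this paper we settle both questions. We confirm that there are exactly
two infinite channels, but find that their amplitudes decay only like
$n^{-5/6}$ and are not summable. In the $A_1$ subspace, cancellations make
the signal converge at every length in spite of the pruning. In the other
two subspaces the signal diverges at the length $4(\sqrt3-1)\approx2.93$,
well within the range $s<5$ used in Ref.~\cite{Wei02}. A suitable weight
removes the divergence and makes all cut-offs unnecessary. Our results are
analytical and concern the input of harmonic inversion. We do not compute
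new levels.

In Sec.~\ref{orbits} we solve the motion in a cusp and classify the
infinite families of orbits. The convergence and the divergence of the
signals are proved in Secs.~\ref{conv} and \ref{div}, and the weighted
signals are introduced in Sec.~\ref{weighted}.

\section{Periodic orbits near the cusps of the closed three-disk system}
\label{orbits}
We first define the truncated signal. We then analyze a single visit to a
cusp, and finally join such visits to periodic orbits. The symbols
$\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to
constant factors, which may depend on the signal length and the test
function. The letter $c$ stands for small positive constants.

\subsection{Symbolic code and periodic orbit signal}
The disks have unit radius and carry Dirichlet boundary conditions. In the
symmetry reduced code \cite{Cvi89}, a collision has the symbol `0' if the
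preceding and the following disk coincide, and `1' otherwise. A ray that
merely touches a disk is not counted as colliding with it. Each code has
at most one orbit, because the reflection law makes the orbit the strict
minimum of the length, a convex function of points in the solid disks.

A {\em passage} through a cusp is a maximal sequence of $n$ successive
collisions with the two disks forming that cusp. It produces $n-2$
successive zeros. Tested with a smooth function $\varphi$ of compact
support, the truncated signal reads
\begin{equation}
C_N[\varphi]=\sum_{{\rm po}:\ n\le N}
\frac{w_{\rm po}\,s_{\rm po}\,\varphi(s_{\rm po})}
{R_{\rm po}|\det(M_{\rm po}-1)|^{1/2}} .
\label{signal}
\end{equation}
The sum runs over the symmetry reduced orbits whose passages have at most
$N$ collisions. Here $s_{\rm po}$ is the length, $R_{\rm po}$ the
repetition number, and $M_{\rm po}$ the monodromy matrix. The weight
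$w_{\rm po}$ is the product of a factor $-1$ for each collision and the
$C_{3v}$ character of the symmetry operation that closes the orbit
\cite{Cvi93}.

The segment from the tip of a cusp to the opposite disk, traversed in both
directions, will be called the {\em cusp orbit}. Its length is
$\ell=2(\sqrt3-1)$.

\subsection{Motion in a cusp}
\label{motion}
We place the tip at the origin, the adjacent disks at $(0,\pm1)$, and the
third disk at $(\sqrt3,0)$. The $j$th collision of a passage occurs at
$(\sin\alpha_j,\pm(1-\cos\alpha_j))$. The incoming velocity is written as
$(-\cos u_{j-1},\pm\sin u_{j-1})$, and $\psi_j\in(0,\pi)$ is its angle
with the wall tangent pointing to the tip. The reflection law gives
\begin{equation}
\psi_j=u_{j-1}+\alpha_j ,\qquad u_j=\psi_j+\alpha_j .
\label{refl}
\end{equation}
Equating the angular momenta about the tip at the two ends of a flight
yields
\begin{equation}
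\cos\psi_j+\cos\psi_{j+1}=2\cos u_j .
\label{rec}
\end{equation}
We describe the entrance by $\theta=u_0$, $\psi=\psi_1$, and
$\epsilon=u_1=2\psi-\theta$. The time reversed quantities
$\theta'=\pi-u_n$, $\psi'=\pi-\psi_n$, and $\epsilon'$ describe the exit.

Equation (\ref{rec}) says that $\sin u$ has equal integrals over
$[u_j-\alpha_j,u_j]$ and $[u_j,u_j+\alpha_{j+1}]$. Hence $\alpha_j$
decreases while $u_j<\pi/2$ and increases afterwards, and
\begin{equation}
\alpha_{j+1}\ge\max\{1-\cos\alpha_j,\ \alpha_j-\alpha_j^2/\sin u_j\}.
\label{lower}
\end{equation}
If $\alpha_1$ is bounded below, this gives $\alpha_j\gtrsim1/j$, and then
$2\sum\alpha_j=u_n-u_0<2\pi$ bounds $n$. A long passage therefore has
small $\alpha_1$. The angles $\theta$ and $\epsilon$ are then small as
well, since the incoming ray has to fit between the walls.

The incoming ray must hit the first disk from outside, and for $\theta>0$
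it must clear the other disk, i.e., $2\cos\theta-\cos\psi\ge1$. An end of
a passage is thus physical if and only if
\begin{equation}
\psi>0,\qquad h\equiv\sin(\psi/2)-\sqrt2\sin(\theta/2)\ge0 .
\label{phys}
\end{equation}
Violations correspond to the two classes of pruned orbits of
Ref.~\cite{Wei02}. Physical data satisfy $0<\psi<0.8\,\epsilon$ and
$|\theta|\le\epsilon$.

We now follow the recurrence for small $\epsilon$. We admit complex data
$(\theta,\psi)$ within a distance $c\epsilon$ of physical ones, so that
derivatives can be bounded by Cauchy's estimate. Let
\begin{gather*}
J_j=\alpha_j^2\sin\psi_j ,\qquad \eta_j=\alpha_j/\sin\psi_j ,\\
X(u)=\int_0^u\!\sqrt{\sin v}\,{\rm d}v ,\qquad
\gamma=X(\pi/2)=1.198\ldots
\end{gather*}
With $\psi_{j}=\omega-\beta$, $\psi_{j+1}=\omega+\beta$,
$\alpha_j=\beta-d$, and $\alpha_{j+1}=\beta+d$, Eq.~(\ref{rec}) becomes
$\cos(\omega-d)=\cos\omega\cos\beta$. For small $\eta_j$ its solution is
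$d=-\frac12\beta^2\cot\omega\,[1+O(\eta_j^2)]$. The leading terms of
$\ln(J_{j+1}/J_j)=4d/\beta+2\beta\cot\omega+O(\eta_j^3)$ therefore
cancel. Together with the midpoint rule for $X$ this gives
\begin{equation}
\begin{split}
J_{j+1}&=J_j[1+O(\eta_j^3)],\\
X(u_j)-X(u_{j-1})&=2\sqrt{J_j}\,[1+O(\eta_j^2)].
\end{split}
\label{step}
\end{equation}

Fix a large index $j_0$. After rescaling by $\epsilon$, the first $j_0$
steps tend for $\epsilon\to0$ to those of the small-angle recurrence, in
which Eq.~(\ref{rec}) is replaced with
\begin{equation}
\psi_j^2+\psi_{j+1}^2=2u_j^2 .
\label{small}
\end{equation}
These steps are analytic in the data, also at $\psi=0$. For real data
$\alpha_j$ is positive and decreasing, so that $\eta_{j_0}\lesssim1/j_0$.
If $c$ is small, this bound persists for complex data, and $u_{j_0}$ and
$\alpha_{j_0}$ are nearly real and of order $\epsilon$.

We continue by induction. As long as $|\eta_i|\le C/i$ for
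$j_0\le i\le j$, both $J_i$ and the increments of $X$ are constant up to
a relative error $O(C^3/j_0^2)$. Thus $X(u_j)$ stays in a narrow sector
around the positive axis, and $|X(u_j)|\gtrsim j|J_j|^{1/2}$. In this
sector $|\sin u|\asymp|X(u)|^{2/3}$ up to $|X|=3\gamma/2$. It follows that
$|\eta_{j+1}|\asymp|J_j^{1/2}/X(u_j)|\lesssim1/j$, with a constant
independent of $C$ and $j_0$, which closes the induction. Summing
Eqs.~(\ref{step}) up to any $m$ in this range, we find for
$j_0\le j\le m$
\begin{equation}
J_j=J_m[1+O(j^{-2})],\quad X(u_j)=[2j+O(1)]\sqrt{J_m},
\label{adiab}
\end{equation}
with $|J_m|\asymp\epsilon^3$. In particular, small $\epsilon$ implies a
long passage. Applying Eq.~(\ref{adiab}) from both ends up to the
collision with $\psi_m$ closest to $\pi/2$ gives
\begin{equation}
n=\gamma J_m^{-1/2}+O(1),\qquad
\epsilon\asymp\epsilon'\asymp n^{-2/3}.
\label{number}
\end{equation}

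The same estimates hold for the recurrence (\ref{small}). They show that
its limit
\[
{\cal J}(\theta,\psi)=\lim_{j\to\infty}\alpha_j^2\psi_j
\]
exists, is analytic, and is positive for real data. It is homogeneous of
degree three, and $J_m={\cal J}[1+o(1)]$ uniformly as $\epsilon\to0$ and
$m\to\infty$.

We need to know that $\partial_\psi{\cal J}>0$ for $\psi\ge0$. Put
$\delta_j=\partial u_j/\partial\psi$ and
$q_j=\psi_j(\delta_j-\delta_{j-1})/2$. Differentiation of
Eq.~(\ref{small}) gives
\[
q_{j+1}-q_j=(2u_j-\psi_j-\psi_{j+1})\,\delta_j ,
\]
where the bracket is nonnegative. Since $\delta_0=0$ and $\delta_1=2$, we
have $\delta_j\ge2$ for all $j\ge1$. The derivative of
Eq.~(\ref{adiab}) at fixed scale reads
$\sqrt{u_j}\,\delta_j=j\,\partial_\psi{\cal J}/\sqrt{\cal J}+O(1)$. Its
left-hand side tends to infinity, which proves the assertion.

The physical part of the curve ${\cal J}(\xi,p)=\gamma^2$ is therefore an
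analytic graph $p(\xi)$ over an interval $[\xi_-,\xi_+]$ with
$\xi_-<0<\xi_+$. By Eq.~(\ref{phys}) its ends are given by $p(\xi_-)=0$
and $p(\xi_+)=\sqrt2\,\xi_+$. The scaled data $n^{2/3}(\theta,\psi)$ and
$n^{2/3}(\theta',\psi')$ of every physical passage approach this curve as
$n\to\infty$.

\subsection{Dependence on the number of collisions}
\label{interp}
Cancellations between orbits require a smooth dependence on the integer
$n$. Let $n$ lie within $c\bar n$ of a large number $\bar n$. We call a
quantity {\em regular} if, for every $K$, it differs by $O(\bar n^{-K})$
from a function which is analytic for complex $n$ in this range and obeys
the same order-of-magnitude bound. Each finite difference in $n$ then
gains a factor $1/\bar n$.

Near $\psi_j=\pi/2$ the collision map,
\[
F(\psi,\alpha)=\bigl(\psi+2\alpha+O(\alpha^2),\
\alpha-\alpha^2\cot\psi+O(\alpha^3)\bigr),
\]
is analytic and close to the identity, and we can use the standard idea of
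formal interpolation \cite{Ben94}. One step changes a term
$g(\psi)\alpha^i$ by
$(2\,{\rm d}g/{\rm d}\psi-ig\cot\psi)\alpha^{i+1}$ plus higher orders.
Solving these linear differential equations order by order, we obtain
finite sums
\[
I=\alpha^2\sin\psi+O(\alpha^3),\qquad
T=\frac{X(\psi)-\gamma}{2\alpha\sqrt{\sin\psi}}+O(1)
\]
with $I\circ F=I$ and $T\circ F=T+1$ up to any prescribed power of
$\alpha$.

Take scaled entrance and exit data in a small complex neighborhood of the
curve $p(\xi)$. Let $z=(\psi_m,\alpha_m)$ be the $m$th collision computed
forwards from the entrance, with $m=\lfloor\bar n/2\rfloor$. Let $z'$ be
the $m'$th collision computed backwards from the exit, with $m'=n+1-m$.
Define
\begin{align*}
{\cal I}(\theta,\psi)&=I(z),&{\cal T}(\theta,\psi)&=m-T(z),\\
{\cal I}'(\theta',\psi')&=I(z'),&{\cal T}'(\theta',\psi')&=m'+T(z').
\end{align*}
These functions are independent of $m'$ up to any prescribed power of
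$1/\bar n$. By Eq.~(\ref{adiab}),
\begin{equation}
{\cal I}={\cal J}[1+o(1)],\qquad
{\cal T}=\frac{\gamma}{2\sqrt{\cal I}}+O(1),
\label{IT}
\end{equation}
and likewise for the primed functions. Since $(I,T)$ are coordinates, the
two halves form one passage if and only if
\begin{equation}
{\cal I}={\cal I}',\qquad {\cal T}+{\cal T}'=n+1 .
\label{match}
\end{equation}
Here $n$ may be given complex values. After scaling, Eqs.~(\ref{match})
tend to
${\cal J}(\theta,\psi)={\cal J}(\theta',\psi')=\gamma^2/n^2$. Because
$\partial_\psi{\cal J}>0$, the implicit function theorem determines $\psi$
and $\psi'$ uniquely. They are regular in $n$ and analytic in
$\xi=n^{2/3}\theta$ and $\xi'=n^{2/3}\theta'$ on a fixed neighborhood of
$[\xi_-,\xi_+]$. This covers all long physical passages and continues them
some way into the pruned region.

Equation (\ref{rec}) states that the sum
\begin{equation}
D_n(\theta,\theta')=\sum_{j=1}^n(2\sin\psi_j-\sin u_{j-1}-\sin u_j)
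\end{equation}
is stationary in $u_1,\dots,u_{n-1}$. Consequently
\[
-\partial_\theta D_n=y\equiv\cos\theta-\cos\psi=O(n^{-4/3}),
\]
and $-\partial_{\theta'}D_n=y'$. These are the impact parameters of the
two outer rays with respect to the tip. The terms of $D_n$ equal
$J_j[1+O(\alpha_j^2)]$, so that Eqs.~(\ref{adiab}) and (\ref{number}) give
\begin{equation}
D_n=\gamma^2/n+O(n^{-2}).
\label{Dn}
\end{equation}
The function $D_n$ is regular, too. Indeed, the construction used for $T$
yields a function $G=O(\alpha)$ for which $G\circ F-G$ is the summand of
$D_n$ to any order. Subtracting $G(z)$ from the first part of the sum and
adding $G(z')$ to the second removes the dependence on $m'$.

The stability is governed by the mixed derivative of $D_n$.
Differentiating Eqs.~(\ref{match}), with subscripts denoting partial
derivatives, we obtain
\[
\frac{\partial\psi}{\partial\theta'}=
\frac{{\cal I}'_{\theta'}{\cal T}'_{\psi'}
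-{\cal I}'_{\psi'}{\cal T}'_{\theta'}}
{{\cal I}_\psi{\cal T}'_{\psi'}+{\cal T}_\psi{\cal I}'_{\psi'}} .
\]
The billiard map preserves $\sin\psi\,{\rm d}\alpha\wedge{\rm d}\psi$, and
${\rm d}I\wedge{\rm d}T$ equals this form times $1+O(\alpha)$. The
numerator is therefore $\pm\sin\psi'\,[1+O(1/n)]$. By Eq.~(\ref{IT}) the
denominator is
$-\frac{\gamma}{2}{\cal I}^{-3/2}{\cal I}_\psi{\cal I}'_{\psi'}[1+O(1/n)]$.
Hence $\partial\psi/\partial\theta'=O(1/n)$, and
\begin{equation}
\partial_\theta\partial_{\theta'}D_n=e_n\sin\psi\,\sin\psi' ,
\label{mixed}
\end{equation}
where $e_n$ is regular and $|e_n|\asymp n^{-1/3}$. For physical passages
\begin{gather}
|\partial_\theta\partial_{\theta'}D_n|^{1/2}
=n^{-5/6}[f(\xi)f(\xi')+o(1)],\label{scal}\\
f(\xi)^2=\frac{\sqrt2\,\gamma\,p(\xi)}{{\cal J}_\psi(\xi,p(\xi))}.
\nonumber
\end{gather}
Note that $f(\xi_-)=0$, whereas $f(\xi_+)>0$.

\subsection{Channels and accumulation points}
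\label{channels}
A ray leaving a long passage is reflected once by the third disk and
returns with slope and impact parameter $O(n^{-2/3})$. It meets a wall of
the same cusp at $\alpha\lesssim n^{-1/3}$. By Eq.~(\ref{number}) and time
reversal, successive passages obey
\begin{equation}
n_j^{1/2}\lesssim n_{j+1}\lesssim n_j^2 ,
\label{prune}
\end{equation}
in agreement with Ref.~\cite{Che07}. One sufficiently long passage thus
keeps a trajectory close to the cusp orbit for any prescribed time.

Three successive collisions with different disks require a path length
that is bounded below. The codes of orbits of bounded length therefore
contain a bounded number of symbols `1', and all but finitely many of
these orbits have a very long passage. By Eq.~(\ref{prune}) they consist
of $r$ long passages, each followed by one reflection at the third disk,
which we call a {\em link}. Their codes are
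\begin{equation}
0^{n_1-2}\,1x_11\;\cdots\;0^{n_r-2}\,1x_r1,\qquad x_j\in\{0,1\}.
\label{code}
\end{equation}
We put $\sigma_j=(-1)^{x_j}$ and read the index $j$ modulo $r$.

The length of an orbit is the sum of
${\bf q}\cdot({\bf v}_{\rm in}-{\bf v}_{\rm out})$ over its collisions,
with ${\bf q}$ the position and ${\bf v}$ the unit velocity. Writing
${\bf q}$ as disk center plus normal, we find
\begin{gather}
s=\sum_{j=1}^r\bigl[K_{\sigma_j}(\theta_j',\theta_{j+1})
-D_{n_j}(\theta_j,\theta_j')\bigr],\label{length}\\
K_\sigma(\theta',\theta)=\sqrt3(\cos\theta'+\cos\theta)
-2\cos\frac{\theta'-\sigma\theta}{2}.\nonumber
\end{gather}
The flights join up when $s$ is stationary in the $2r$ angles. Up to terms
cubic in these angles, this condition reads
\begin{equation}
\begin{pmatrix}\sqrt3-\frac12&\sigma_j/2\\[2pt]
\sigma_j/2&\sqrt3-\frac12\end{pmatrix}
\begin{pmatrix}\theta_j'\\ \theta_{j+1}\end{pmatrix}
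=\begin{pmatrix}y_j'\\ y_{j+1}\end{pmatrix}.
\label{link}
\end{equation}

We solve the exact equations by iteration. We have
$\partial y_j/\partial\theta_j=O(n_j^{-2/3})$ and
$\partial y_j/\partial\theta_j'=O(n_j^{-5/3})$. Measure the angles of link
$j$ in units of $\min(n_j,n_{j+1})^{-4/3}$. By Eq.~(\ref{prune}) this unit
is $\lesssim\max(n_j,n_{j+1})^{-2/3}$. In these units the iteration has a
Lipschitz constant $O(n_{\min}^{-2/3})$ on the whole domain of
Sec.~\ref{interp}. The solution is thus unique, and it exists near every
approximate solution whose error is small in these units.

In particular, consider a {\em block} $N_j\le n_j\le(1+c)N_j$ with fixed
signs $\sigma_j$, large $N_j$, and small $c$. If it contains one physical
orbit, that orbit is an approximate solution throughout a complex
neighborhood of the block. The exact solution then exists there and is
regular in all $n_j$ jointly. (By Eq.~(\ref{prune}) the $N_j$ are bounded
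by powers of one another, so that all errors $O(N_j^{-K})$ are
negligible.) It is a periodic orbit precisely when Eq.~(\ref{phys}) holds
at all $2r$ ends.

By Hill's formula \cite{MacK83}, $|\det(M-1)|$ is the modulus of the
Hessian determinant of the function (\ref{length}), divided by that of the
product of the mixed derivatives of its $2r$ terms. With
$b_0=2(3-\sqrt3)$ this gives
\begin{equation}
\frac{1}{|\det(M-1)|}=\frac{1+O(n_{\min}^{-2/3})}{b_0^{\,r}}
\prod_{j=1}^r|\partial_\theta\partial_{\theta'}D_{n_j}| ,
\label{hill}
\end{equation}
where the prefactor is regular.

For $r=1$ the angles $\theta$ and $\theta'$ are $O(n^{-4/3})$, so that
$\xi,\xi'\to0$. The orbits $0^{n-2}101$ and $0^{n-2}111$ therefore exist
for all large $n$. Their lengths and stability eigenvalues are
\begin{gather}
s_n=\ell-\gamma^2/n+O(n^{-2}),\nonumber\\
|\lambda_n|=b\,n^{5/3}[1+o(1)],\label{lambda}\\
b=b_0/f(0)^4=9(3-\sqrt3)\,\kappa^{4/3}\gamma^{-2/3},\nonumber
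\end{gather}
with $\kappa={\cal J}(0,1)$. The growth is algebraic, not exponential, and
the amplitudes $|\lambda_n|^{-1/2}$ have an infinite sum.

No other channel, i.e., no other sequence of codes with a fixed tail and a
growing number of leading zeros, is infinite. By Eq.~(\ref{prune}) the
next passage also grows without bound. It cannot lie in the fixed tail and
must be the same passage again, so that $r=1$. This proves the conjecture
of Ref.~\cite{Wei02}. For general $r$, Eqs.~(\ref{Dn}) and (\ref{length})
give
\[
s=r\ell-\gamma^2\sum_j n_j^{-1}+O(n_{\min}^{-2}).
\]
The accumulation points of the length spectrum are thus exactly the
positive multiples of $\ell$.

\section{Periodic orbit signals for harmonic inversion without cut-offs}
Only the orbits (\ref{code}) matter for the limit $N\to\infty$ of the
signal (\ref{signal}). Their sum with weights $1/R_{\rm po}$ equals $1/r$
times the sum over all sequences $(n_j,\sigma_j)$. Such an orbit is closed
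by the identity if $\prod_j\sigma_j(-1)^{n_j-1}=1$, and by the reflection
at the cusp axis otherwise. Hence
\begin{equation}
w^{A_1}=\prod_j(-1)^{n_j+1},\qquad w^{A_2}=\prod_j\sigma_j ,
\label{weights}
\end{equation}
and $w^E=w^{A_1}+w^{A_2}$.

\subsection{Convergence of the signal in the $A_1$ subspace}
\label{conv}
Let $\varphi$ have compact support in $s<(r_0+1)\ell$. We will prove that
the limit $C^{A_1}[\varphi]$ exists and that
\begin{equation}
C_N^{A_1}[\varphi]-C^{A_1}[\varphi]=O(N^{-\delta})
\label{resA}
\end{equation}
for every $\delta<2^{-\lfloor r_0/2\rfloor}/6$. We do not claim that this
exponent is optimal.

For $r=1$ the terms are regular and alternate in sign. Summation by parts
shows that the omitted part of the two channels is
\[
(-1)^N\ell\,\varphi(\ell)\,b^{-1/2}N^{-5/6}+o(N^{-5/6}).
\]
Each averaging of two consecutive partial sums gains another factor $1/N$.

For $r\ge2$ pruning interrupts the cancellations. We partition the large
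values of the $n_j$ into blocks. For a set $Z$ of indices we write
$N_Z=\prod_{j\in Z}N_j$, and ${\cal N}$ denotes the product over all
indices. The trivial bound on the sum over a block is ${\cal N}^{1/6}$. We
will show that the signed sum over any rectangular box in a block is in
fact
\begin{equation}
O(N_{\min}^{-1/6}).
\label{block}
\end{equation}
This implies Eq.~(\ref{resA}). By Eq.~(\ref{prune}), only
$O(\ln^{r-1}L)$ nonempty blocks have $L\le N_{\min}\le2L$. Moreover,
$N_{\max}\lesssim N_{\min}^{2^{\lfloor r/2\rfloor}}$, and the cut-off
affects only blocks with $N_{\max}\gtrsim N$.

By Eqs.~(\ref{mixed}) and (\ref{hill}), the only factors of the amplitude
that are not smooth are the square roots $\sqrt{\sin\psi}$ at the $2r$
ends. We write each of them as a superposition of step functions,
$\int\Theta(\psi-t)\,{\rm d}\sqrt{\sin t}$, over
$0<t\lesssim N_j^{-2/3}$. It then suffices to bound
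\[
\sum_{{\bf n}\in{\cal P}}(-1)^{n_1+\dots+n_r}a({\bf n})
\]
uniformly in the $2r$ thresholds $t$. Here ${\cal P}$ is the part of the
box where $\psi>t$ and $h\ge0$ at all ends. We have
$|a|\lesssim{\cal N}^{-5/6}$, and each difference in an $n_j$ gains a
factor $1/N_j$.

We divide every side of the box into pairs of consecutive integers and at
most one single integer. This divides the box into {\em cells}. An index
$i$ is called {\em good} for a cell if the $i$th side is a pair and
membership in ${\cal P}$ does not depend on $n_i$ within the cell. The sum
over a cell is a sum of mixed differences in the good indices, and is
bounded by
\begin{equation}
{\rm const}\times{\cal N}^{-5/6}\prod_{i\ \rm good}N_i^{-1}.
\label{cell}
\end{equation}

To count the cells with other indices we use a geometrical fact. Consider
the trajectories that meet a given side of the billiard at a fixed angle
$t\ge0$, labeled by the point of contact. Those which subsequently hit a
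prescribed finite sequence of disks form an interval. Indeed, they leave
the side as a divergent beam, and reflections at the disks keep a beam
divergent \cite{Che06}. If two rays of the beam next hit the same disk,
they enclose, together with two boundary arcs, a part of the simply
connected billiard. The rays in between cannot cross them and must hit the
same disk. The same holds for the preceding collisions. Finally, two
families of $P$ and $Q$ disjoint intervals have at most $P+Q$ nonempty
intersections. From $P$ mutually exclusive pasts and $Q$ mutually
exclusive futures, these trajectories therefore realize at most $P+Q$
combinations.

Now suppose that the $i$th side of a cell is a pair but $i$ is not good.
Then the cell has two vertices which differ only in $n_i$, one inside and
one outside ${\cal P}$. We interpolate the functions
$\psi(\theta,\theta')$ and $\psi'(\theta,\theta')$ of passage $i$ linearly
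between the two values of $n_i$. The iteration of Sec.~\ref{channels}
still contracts, and we follow its solution until it first reaches the
boundary of the inequalities defining ${\cal P}$.

At this moment we have a true trajectory from the exit of passage $i$,
through all other passages, to the entrance of passage $i$. At some link
it has a collision with $\psi=t$, or else a tangency, $h=0$. We continue
it in both directions. The interpolation changes ${\cal I}$ and
${\cal I}'$ by a relative amount $O(1/N_i)$. By Eq.~(\ref{number}) the two
new passages therefore have $n_i+O(1)$ collisions.

We sort the cells into finitely many classes, according to their good
indices, their single sides, and the end and type of the equality reached
for each remaining index. Let ${\cal E}$ be one class, and ${\cal E}_Z$
its projection onto the coordinates in $Z$. The indices form a cycle, and
we call a set of consecutive indices an {\em arc}. For $i$ as above, let
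$A$ and $B$ be disjoint arcs which start at the critical link, run in
opposite directions, and do not go beyond $i$. The geometrical fact gives
\begin{equation}
|{\cal E}_{A\cup B}|\lesssim N_A+N_B ,
\label{stair}
\end{equation}
instead of the trivial bound $N_AN_B$.

The critical link and the index $i$ cut the rest of the cycle into two
arcs, one of which may be empty. Let $B$ consist of $i$ and the arc with
the smaller product, and let $A'$ be the other arc. It contains a neighbor
of $i$, so that $N_B\le N_iN_{A'}\lesssim N_{A'}^3$. If
$N_{A'}<N_B^{1/2}$, then
$|{\cal E}|\lesssim N_B\lesssim{\cal N}^{3/4}$. The class then contributes
$\lesssim{\cal N}^{-1/12}\le N_{\min}^{-1/6}$, as required.

Otherwise let $A$ be the shortest initial part of $A'$ with
$N_A\ge N_B^{1/2}$. Equation (\ref{prune}) gives $N_A\lesssim N_B^2$ if
$A$ has one element, and $N_A\lesssim N_B^{3/2}$ if it has more. The arc
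$Z=A\cup B$ therefore satisfies
\begin{equation}
|{\cal E}_Z|\lesssim N_Z^{2/3}.
\label{arc}
\end{equation}
For a single side $i$, this bound holds trivially with $Z=\{i\}$.

We may thus assume that every index which is not good lies in an arc
obeying Eq.~(\ref{arc}). Let $U$ be the union of these arcs. If $U$ is
empty, Eq.~(\ref{cell}) bounds the class by ${\cal N}^{-5/6}$. Otherwise
we choose a minimal subfamily covering $U$, in which no index lies in more
than two arcs. We claim that
\begin{equation}
|{\cal E}|\lesssim{\cal N}\,(N_UN_{\min})^{-1/6}.
\label{count}
\end{equation}
For disjoint arcs this follows from
$|{\cal E}|\lesssim{\cal N}N_U^{-1/3}$. For overlapping arcs we use
Shearer's inequality \cite{Chu86}, which states that
$|{\cal E}|^2\le\prod_Z|{\cal E}_Z|$ for any list of sets $Z$ covering
each index twice. Completing our arcs to such a list by single indices, we
obtain $|{\cal E}|^2\lesssim{\cal N}^2\prod_{\rm arcs}N_Z^{-1/3}$. The
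overlap ensures $\prod_{\rm arcs}N_Z\ge N_UN_{\min}$, which proves
Eq.~(\ref{count}).

All indices outside $U$ are good. By Eqs.~(\ref{cell}) and (\ref{count})
the class contributes $\lesssim(N_U/{\cal N})^{5/6}N_{\min}^{-1/6}$. This
establishes Eq.~(\ref{block}), and with it Eq.~(\ref{resA}).

\subsection{Divergence of the signals in the $A_2$ and $E$ subspaces}
\label{div}
In the $A_2$ subspace the signs (\ref{weights}) do not alternate with
$n_j$, and only orbits with different $\sigma_j$ can cancel. Let $\varphi$
have compact support in $s<3\ell$. For $r=1$ both channels have
$\xi,\xi'=O(n^{-2/3})$. Their terms differ by $O(n^{-3/2})$, and the sum
converges.

For $r=2$ we take $n_1\ge n_2$ and put $\tau=n_1^{2/3}n_2^{-4/3}$, which
is bounded by Eq.~(\ref{prune}). All four angles are $O(n_2^{-4/3})$, so
that all four scaled angles are $O(\tau)$.

First let $\tau<\tau_0$, with $\tau_0$ small. Then the orbits with all
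four sign combinations exist. We compare each term with its value at
vanishing angles, from which it differs by $O(\tau(n_1n_2)^{-5/6})$. At
vanishing angles the signs enter only through the product of the four
off-diagonal elements of the Hessian, which is $O((n_1n_2)^{-5/3})$. The
signed sum over $\sigma_1$ and $\sigma_2$ is thus
$O(\tau(n_1n_2)^{-5/6})$. This region contributes at most a constant times
\[
\sum_{n_1\le N}n_1^{-1/6}\!\!\sum_{n_2>\tau_0^{-3/4}\sqrt{n_1}}\!\!
n_2^{-13/6}\lesssim\tau_0^{7/8}N^{1/4}.
\]

Now let $\tau\ge\tau_0$ and $n_1\to\infty$. The scaled angles of the
second passage tend to zero, so that $y_2$ and $y_2'$ equal
$\frac12p(0)^2n_2^{-4/3}[1+o(1)]$. By Eq.~(\ref{link}), the scaled angle
of the first passage at link $j$ is $-\sigma_jc_0\tau+o(1)$, with
$c_0=p(0)^2/(2b_0)$. We account for pruning by setting $f=0$ outside
$[\xi_-,\xi_+]$. Away from the ends of this interval, Eqs.~(\ref{scal})
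and (\ref{hill}) give
\begin{multline}
\sum_{\sigma_1,\sigma_2}\frac{\sigma_1\sigma_2}{|\det(M-1)|^{1/2}}\\
=\frac{f(0)^2\,[f(c_0\tau)-f(-c_0\tau)]^2+o(1)}{b_0\,(n_1n_2)^{5/6}} .
\label{square}
\end{multline}
Near the ends the numerator remains bounded. The two links have produced a
square, and no further cancellation is possible.

The sum over $n_2$ is a Riemann sum with
$n_2^{-5/6}|{\rm d}n_2|=\frac34n_1^{1/12}\tau^{-9/8}|{\rm d}\tau|$, and
$\sum_{n_1\le N}n_1^{-3/4}\sim4N^{1/4}$. The terms with $n_2>n_1$ cancel
the factor $1/r=1/2$. Letting first $N\to\infty$ and then $\tau_0\to0$, we
arrive at
\begin{gather}
C_N^{A_2}[\varphi]=c_*\,\varphi(2\ell)\,N^{1/4}+o(N^{1/4}),
\label{resB}\\
c_*=2\sqrt3\,f(0)^2\int_0^\infty
\frac{[f(c_0\tau)-f(-c_0\tau)]^2}{\tau^{9/8}}\,{\rm d}\tau .\nonumber
\end{gather}
The integral converges, since $f$ is smooth at zero and has compact
support. It is strictly positive, because $f$ is continuous on the
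negative axis but jumps at $\xi_+$. The asymmetry between the two classes
of pruned orbits is thus enough to force the divergence. By
Eqs.~(\ref{weights}) and (\ref{resA}), the signal $C_N^E$ obeys
Eq.~(\ref{resB}) as well.

The exact quantum signals are well-defined distributions. In these two
subspaces, raising the cut-off therefore eventually drives the periodic
orbit signal away from the quantum signal without bound.

\subsection{Finite signals for all three subspaces}
\label{weighted}
Harmonic inversion determines the amplitudes of a signal along with its
frequencies, so the levels need not enter with unit weights. Let
$\chi\ge0$ be a smooth, nonzero, $C_{3v}$ invariant function of position
whose support avoids the boundary and the three cusp orbits. Any bump
function in the interior of the fundamental domain will do. In each
subspace we consider the exact signal
\begin{equation}
C_\chi^{\rm qm}(s)=\sum_m\langle m|\chi|m\rangle\,
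{\rm e}^{-{\rm i}k_ms},
\label{qm}
\end{equation}
where the $k_m$ are the eigenvalues of the wave number and each $E$
doublet is counted once. The eigenfunctions are real analytic. All weights
are therefore strictly positive, and no level is lost. The periodic orbit
counterpart has the well-known form \cite{Wil88}
\begin{equation}
C_\chi^{\rm sc}(s)=\sum_{\rm po}
\frac{w_{\rm po}\int_{\rm po}\chi\,{\rm d}s}
{R_{\rm po}|\det(M_{\rm po}-1)|^{1/2}}\,\delta(s-s_{\rm po}).
\label{sc}
\end{equation}
We now show that this sum is finite up to any length $S$, and that the
cusps add no term to it.

A trajectory which comes close to a tip either is the cusp orbit or has a
collision with small $\alpha_j$. By Eq.~(\ref{lower}), the passage is then
long or has small $\alpha_1$, which again makes it long. By
Eq.~(\ref{prune}) a sufficiently long passage keeps the trajectory away
from the support of $\chi$ for a time $S$ in both directions. Hence the
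trajectories starting in this support have passages with a bounded number
of collisions for $|s|\le S$, and they stay at a distance larger than some
$3\varrho>0$ from the tips. In particular, only finitely many codes
contribute to Eq.~(\ref{sc}).

For the quantum signal we compare the billiard $\Omega$ with a smooth
symmetric billiard $\tilde\Omega\subset\Omega$, in which the cusps are
rounded off within a distance $\varrho$ of the tips. In a smooth domain
the singularities of a solution of the Dirichlet wave equation travel
along generalized rays \cite{Mel78}. At a strictly concave wall these are
the billiard trajectories, continued straight through tangencies.

Let $W$ and $\tilde W$ be the waves in $\Omega$ and $\tilde\Omega$ with
zero initial velocity and the same initial value, an arbitrary
distribution supported near the support of $\chi$. For $|s|\le S$, the
wave $\tilde W$ is smooth within a distance $3\varrho$ of the tips. Choose
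a smooth function $\zeta$ which vanishes within a distance
$\frac32\varrho$ of the tips and equals one beyond $2\varrho$. Then
$V=W-\zeta\tilde W$ obeys the Dirichlet condition in $\Omega$, has zero
initial data, and satisfies
\[
(\partial_s^2-\Delta)V=[\Delta,\zeta]\,\tilde W .
\]
The source is smooth and vanishes for small $|s|$. The energy estimate,
which needs no regularity of the boundary, shows that all derivatives
$\partial_s^jV$ are square integrable. Near the support of $\chi$ we have
$\Delta^jV=\partial_s^{2j}V$, so that $V$ is smooth there by interior
elliptic regularity.

Since the initial distribution was arbitrary, the wave kernels of $\Omega$
and $\tilde\Omega$ differ by a smooth function when both arguments are
near the support of $\chi$. We multiply by $\chi$, project onto a
subspace, take the trace, and keep the positive frequencies. It follows
that the signals (\ref{qm}) of the two billiards differ by a smooth
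function for $|s|<S$.

For $\tilde\Omega$ the trace formula is a theorem \cite{Gui79}. The wave
trace is smooth for $s>0$ except at the lengths of periodic rays, and a
nondegenerate orbit without tangencies contributes the Gutzwiller term as
its leading singularity. The proof is a stationary phase calculation that
is local along the orbit. The factor $\chi$ therefore replaces
$s_{\rm po}$ with $\int_{\rm po}\chi\,{\rm d}s$ \cite{Wil88}, and the
projection inserts the characters \cite{Cvi93}. The orbits of length at
most $S$ that meet the support of $\chi$ are the same in both billiards.

The exact signal (\ref{qm}) of the closed three-disk system is thus smooth
in $0<s<S$ except at finitely many lengths. At each of them which is not
the length of a ray with a tangency, its leading singularity is the
positive frequency part of the corresponding terms in Eq.~(\ref{sc}).

The signal (\ref{sc}) can be processed with the algorithm of
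Ref.~\cite{Wei02}, in all three subspaces and with no bound on the
stability or on the number of zeros. The amplitudes to be expected are now
$\langle m|\chi|m\rangle$ rather than one. Cross-correlated sums built from
several such weights are finite for the same reason. Their relation to the
quantum spectrum rests, as in Ref.~\cite{Wei02}, on the semiclassical
product formula of Ref.~\cite{Mai99}, which we do not prove.

\section{Conclusion}
We have determined the fate of the periodic orbit signal of the closed
three-disk billiard when its cut-offs are removed. The system has exactly
two infinite channels, and further infinite families of orbits accumulate
at the multiples of the length of the cusp orbit. In the $A_1$ subspace
their sum converges conditionally for every signal length, so that the
truncated signal used so far approximates a well-defined limit. In the
$A_2$ and $E$ subspaces the same prescription diverges. Weights that
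vanish near the cusp orbits avoid this obstruction and provide finite
signals for the whole spectrum.

We have not bounded the semiclassical error of the levels extracted from
these signals, and the number of orbits, although finite, is expected to
grow rapidly with the signal length. How many levels can be resolved in
practice, and which weights are best for this purpose, remain questions
for a numerical study. It would also be interesting to find the wave
correction which replaces the divergent term (\ref{resB}) in the
unweighted trace formula.

\begin{thebibliography}{99}
\bibitem{Gut90} M. C. Gutzwiller, {\em Chaos in Classical and Quantum
Mechanics} (Springer, New York, 1990).
\bibitem{Cvi89} P. Cvitanovi\'c and B. Eckhardt, Phys. Rev. Lett.
{\bf 63}, 823 (1989).
\bibitem{Mai97} J. Main, V. A. Mandelshtam, and H. S. Taylor, Phys. Rev.
Lett. {\bf 79}, 825 (1997); J. Main, Phys. Rep. {\bf 316}, 233 (1999).
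\bibitem{Tan91} G. Tanner, P. Scherer, E. B. Bogomolny, B. Eckhardt, and
D. Wintgen, Phys. Rev. Lett. {\bf 67}, 2410 (1991).
\bibitem{Wei02} K. Weibert, J. Main, and G. Wunner, arXiv:nlin/0204039;
see also arXiv:nlin/0203023.
\bibitem{Mac83} J. Machta, J. Stat. Phys. {\bf 32}, 555 (1983).
\bibitem{Che07} N. Chernov and R. Markarian, Commun. Math. Phys.
{\bf 270}, 727 (2007).
\bibitem{Bal11} P. B\'alint, N. Chernov, and D. Dolgopyat, Commun. Math.
Phys. {\bf 308}, 479 (2011).
\bibitem{Zha16} H.-K. Zhang, arXiv:1605.07714.
\bibitem{Bac97} A. B\"acker and H. R. Dullin, J. Phys. A {\bf 30}, 1991
(1997).
\bibitem{Tan97} G. Tanner, J. Phys. A {\bf 30}, 2863 (1997).
\bibitem{Col11} Y. Colin de Verdi\`ere, V. Guillemin, and D. Jerison,
arXiv:1101.0099.
\bibitem{Cvi93} P. Cvitanovi\'c and B. Eckhardt, Nonlinearity {\bf 6}, 277
(1993).
\bibitem{Ben94} G. Benettin and A. Giorgilli, J. Stat. Phys. {\bf 74},
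1117 (1994).
\bibitem{MacK83} R. S. MacKay and J. D. Meiss, Phys. Lett. A {\bf 98}, 92
(1983).
\bibitem{Che06} N. Chernov and R. Markarian, {\em Chaotic Billiards}
(American Mathematical Society, Providence, 2006).
\bibitem{Chu86} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B.
Shearer, J. Combin. Theory Ser. A {\bf 43}, 23 (1986).
\bibitem{Wil88} M. Wilkinson, J. Phys. A {\bf 21}, 1173 (1988);
B. Eckhardt, S. Fishman, K. M\"uller, and D. Wintgen, Phys. Rev. A
{\bf 45}, 3531 (1992).
\bibitem{Mel78} R. B. Melrose and J. Sj\"ostrand, Commun. Pure Appl. Math.
{\bf 31}, 593 (1978); {\bf 35}, 129 (1982).
\bibitem{Gui79} V. Guillemin and R. Melrose, Adv. Math. {\bf 32}, 204
(1979); V. M. Petkov and L. N. Stoyanov, {\em Geometry of the Generalized
Geodesic Flow and Inverse Spectral Problems}, 2nd ed. (Wiley, Chichester,
2017).
\bibitem{Mai99} J. Main and G. Wunner, Phys. Rev. E {\bf 60}, 1630 (1999);
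S. Hortikar and M. Srednicki, Phys. Rev. E {\bf 61}, R2180 (2000).
\end{thebibliography}

\end{document}
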